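\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem*}{Problem}

\newcommand{\B}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\xstar}{x^{\star}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\mathrm{bs}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\GapC}{\textsc{GapCert}}
\newcommand{\GapD}{\textsc{GapDepth}}
\newcommand{\srch}{\mathsf{search}}
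\newcommand{\ko}{\mathsf{knockout}}
\newcommand{\chk}{\mathsf{check}}
\newcommand{\block}{\mathsf{block}}
\newcommand{\fail}{\mathsf{FAIL}}

\begin{document}

\title{Optimal Hardness of Certifying Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a circuit for a function $f\colon\B^n\to\B$ with certificate complexity $C(f)$ and an input $\xstar$, we determine how short a certificate for $f(\xstar)$ can be found in polynomial time with an $\NP$ oracle. Size $C(f)^2$ is achievable, and size $C(f)^{2-\eps}$ is not unless the polynomial hierarchy collapses. We also show that computing $C(f)$ is $\Pi_3^p$-complete, and that approximating it within $n^{1/2-\eps}$ is still $\Pi_3^p$-hard, whereas an $\NP$ oracle suffices for the ratio $\sqrt n$. This resolves both open problems of Blanc, Koch, Lange, Strassle, and Tan \cite{BKLST23}.

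We extend the construction to decision tree depth, which we show is $\PSPACE$-hard to approximate within $n^{1/2-\eps}$. This exponent is optimal too, since the ratio $\sqrt n$ is achievable in the polynomial hierarchy.
\end{abstract}

\section{Introduction}

How short an explanation of the value $f(\xstar)$ can an efficient algorithm find? The explanations we consider are \emph{certificates}: sets of input bits that force the value of $f$, whatever the remaining bits are. They are basic objects in query complexity. Under the name ``sufficient reasons'' they are also a standard way of explaining the predictions of a classifier.

\begin{definition}[Certificate]
A set $S\subseteq[n]$ is a certificate for $f\colon\B^n\to\B$ at $\xstar$ if $f$ is constant on the set of inputs that agree with $\xstar$ on $S$.
\end{definition}

\begin{definition}[Certificate complexity]
We write $C(f,x)$ for the minimum size of a certificate for $f$ at $x$, and $C(f)=\max_x C(f,x)$.
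\end{definition}

The certification problem of \cite{BKLT22} asks for a certificate at a given input whose size is comparable to $C(f)$. For monotone functions it is well understood: Gupta and Manoj \cite{GM22} find a certificate of size at most $C(f)$ with an optimal $O(C(f)\log n)$ evaluations of $f$. For general functions, evaluations alone do not suffice, as $\Omega(2^{C(f)})$ of them may be needed \cite{BKLT22}. Even when a circuit for $f$ is available, testing whether a set is a certificate is $\coNP$-complete. Blanc, Koch, Lange, Strassle, and Tan \cite{BKLST23} therefore studied the general problem for algorithms that may call a SAT solver.

\begin{problem*}
Given a circuit for $f\colon\B^n\to\B$, an input $\xstar$, and an $\NP$ oracle, find in polynomial time a certificate at $\xstar$ that is as small as possible in terms of $C(f)$.
\end{problem*}

They gave a randomized algorithm that achieves size $O(C(f)^5)$, and they left two open problems. First, can size $O(C(f))$ be achieved, as it can for monotone functions? Second, is $C(f)$ itself $\Pi_3^p$-hard to compute, and how hard is it to approximate?

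\subsection{Our Results}

We answer both questions, with optimal exponents. The answer to the first is no, and the best possible exponent is $2$.

\begin{theorem}\label{thm:cert}
\leavevmode
\begin{enumerate}
\item[(a)] A deterministic polynomial-time algorithm with an $\NP$ oracle finds a certificate of size at most $\min\{C(f)^2,\sqrt n\cdot C(f)\}$.
\item[(b)] Let $\eps>0$. Suppose a randomized polynomial-time algorithm with an $\NP$ oracle finds, with probability at least $2/3$, a certificate of size $O(C(f)^{2-\eps})$, or one of size $O(n^{1/2-\eps}\cdot C(f))$. Then $\PH=\BPP^{\NP}$.
\end{enumerate}
\end{theorem}

Part (a) is an algorithmic reading of an argument of Nisan \cite{Nis91}, and our contribution is part (b). It continues to hold when $C(f)$ is replaced by the decision tree depth $D(f)$, which is at least as large. So knowing that $f$ is a shallow decision tree does not help.

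For the second question, let $\GapC_\gamma$ be the following promise problem, where $\gamma\ge1$ is a constant: given a circuit for $f$ and an integer $k$, distinguish $C(f)\le k$ from $C(f)>k^\gamma$. The case $\gamma=1$ is the exact problem.

\begin{theorem}\label{thm:C}
For every $0<\eps<1/4$, given a circuit for $f\colon\B^n\to\B$, it is $\Pi_3^p$-hard to distinguish
\[
D(f)\le n^{1/2+\eps}\qquad\text{from}\qquad C(f)\ge n^{1-\eps}.
\]
The problem $\GapC_\gamma$ is $\Pi_3^p$-complete for $1\le\gamma<2$ and $\coNP$-complete for $\gamma\ge2$. Approximating $C(f)$ within $n^{1/2-\eps}$ is $\Pi_3^p$-hard, while approximating it within $\sqrt n$ takes polynomial time with an $\NP$ oracle.
\end{theorem}

The same construction determines the threshold for decision tree depth. Define $\GapD_\gamma$ like $\GapC_\gamma$, with $D(f)$ in place of $C(f)$.

\begin{theorem}\label{thm:D}
For every $0<\eps<1/4$, given a circuit for $f\colon\B^n\to\B$, it is $\PSPACE$-hard to distinguish
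\[
D(f)\le n^{1/2+\eps}\qquad\text{from}\qquad D(f)\ge n^{1-\eps}.
\]
The problem $\GapD_\gamma$ is $\PSPACE$-complete for $1\le\gamma<2$ and lies in $\Pi_3^p$ for $\gamma\ge2$. Approximating $D(f)$ within $n^{1/2-\eps}$ is $\PSPACE$-hard, while approximating it within $\sqrt n$ takes polynomial time with a $\Pi_3^p$ oracle.
\end{theorem}

Finally, one may ask whether the loss of $\eps$ in Theorem~\ref{thm:cert} comes from our proof. Some loss is inherent, because extra time buys shorter certificates.

\begin{theorem}\label{thm:tradeoff}
There is a randomized algorithm with an $\NP$ oracle that takes a circuit of size $L$ for $f$, an input $\xstar$, and integers $1\le t\le k\le n$ with $C(f)\le k$. It runs in expected time $n^{O(k/t)}\poly(L)$, and with probability at least $2/3$ it outputs a certificate at $\xstar$ of size at most $tk$.
\end{theorem}

For example, size $O(k^2/\log^{c}k)$ is achievable in quasipolynomial time for every constant $c$.

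\subsection{Related Work}

The closest work is \cite{BKLST23}. Besides their algorithm, the authors prove that the local quantity $C(f,\xstar)$ is $\Sigma_2^p$-hard to approximate within $n^{1-\eps}$. A black-box lower bound for finding a certificate of size $C(f,\xstar)$ appears in \cite{GM22}. The local hardness result does not apply to our problem, since its reduction does not keep the certificates of the \emph{other} inputs short. The two problems in fact have different thresholds, by Theorem~\ref{thm:cert}(a). For $C(f)$ itself, the lower bounds in \cite{BKLST23} are at the first level of the hierarchy. Loff and Milovanov \cite{LM25} proved that computing $D(f)$ exactly from a circuit is $\PSPACE$-complete. We know of no earlier $\PSPACE$-hardness result for $D(f)$ with a polynomial gap.

Amplifying gaps in the polynomial hierarchy with dispersers and unbalanced expanders goes back to Umans \cite{Uma99} and to Ta-Shma, Umans, and Zuckerman \cite{TUZ07}. Mossel and Umans \cite{MU02} used such objects to locate a threshold of a similar kind for the VC dimension, which is $\Sigma_3^p$-hard to approximate within $2-\eps$ and is approximable within $2$ in $\mathsf{AM}$.

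Our construction also draws on separations in query complexity. Balodis, Ben-David, G\"o\"os, Jain, and Kothari \cite{BBGJK21} constructed unambiguous DNFs whose certificate complexity is nearly quadratic in their width, and Pabbaraju \cite{Pab26} removed the logarithmic loss. Ben-David and Kothari \cite{BK26} and Ambainis, Iraids, and Kokainis \cite{AIK26} showed that $C(f)$ can be nearly quadratic in the randomized query complexity. The search problem of Section~\ref{sec:search} follows the pattern of this line of work, and of \cite{AIK26} in particular: a randomized procedure looks for one distinguished block of the input, data attached to that block is then checked, and the all-zero input is hard to certify. Attaching data to a location that must first be computed is the cheat sheet idea of \cite{ABK16}. We claim no credit for these ideas. We give a self-contained variant because we need precise control over the seeds on which the search fails. The new step is to use that control to let a witness, or a winning strategy, for a quantified formula derandomize the search.

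\section{Preliminaries}

\paragraph{Notation} We use the following conventions.
\begin{itemize}
\item For $B\subseteq[n]$, the string $x^B$ is $x$ with the bits in $B$ flipped. The set $B$ is a \emph{sensitive block} at $x$ if $f(x^B)\ne f(x)$. A set is a certificate at $x$ exactly when it meets every sensitive block at $x$.
\item The block sensitivity $\bs(f)$ is the maximum, over $x$, of the number of pairwise disjoint sensitive blocks at $x$. The minimum depth of a decision tree for $f$ is $D(f)$.
\item The set of binary strings of length at most $\ell$ is $\cW$. The first $j$ bits of $a$ are $a_{\le j}$. The prefixes of $a$ include the empty string and $a$ itself.
\item Hardness of a promise problem refers to deterministic polynomial-time many-one reductions. A promise problem lies in a class if some language in the class separates its two cases.
\end{itemize}

We rely on four known results.

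\begin{lemma}[See \cite{Nis91,BdW02}]\label{lem:standard}
Every $f\colon\B^n\to\B$ satisfies $\bs(f)\le C(f)\le\bs(f)^2$ and $C(f)\le D(f)\le C(f)^2$.
\end{lemma}

\begin{lemma}[See \cite{AB09}]\label{lem:qbf}
Let $\phi$ be a Boolean formula, and let $s,a,b$ range over $\B^\ell$. Deciding $\exists a\,\forall b\ \phi(a,b)$ is $\Sigma_2^p$-complete. Deciding $\forall s\,\exists a\,\forall b\ \phi(s,a,b)$ is $\Pi_3^p$-complete. Deciding $\exists a_1\forall b_1\cdots\exists a_\ell\forall b_\ell\ \phi(a,b)$ is $\PSPACE$-complete.
\end{lemma}

By adding unused variables, we may take $\ell$ to be larger than any given constant.

\begin{lemma}[Lossless expanders \cite{GUV09}]\label{lem:guv}
For every constant $\delta\in(0,1)$ there is an integer $c\ge1$ with the following property. For all $\ell\ge2$ and $2\le K\le2^\ell$, there are integers $2\le q\le\ell^c$ and $M\le q^2K^{1+\delta}$ and a map $G\colon\cW\times[q]\to[M]$ such that
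\[
|G(W\times[q])|\ge\tfrac34\,q\,|W|\qquad\text{for all }W\subseteq\cW\text{ with }|W|\le K.
\]
Given $\ell$ and $K$, the parameters and each value of $G$ can be computed in time $\poly(\ell)$.
\end{lemma}

This is the expander of Guruswami, Umans, and Vadhan with $2^{\ell+1}$ left vertices and error $1/4$. Its degree is $O(\ell\log K)^{1+1/\delta}$.

\begin{lemma}[Uniform generation \cite{BGP00}]\label{lem:bgp}
With an $\NP$ oracle, a uniformly random satisfying assignment of a satisfiable circuit can be generated in expected polynomial time.
\end{lemma}

\section{Our Search Problem}\label{sec:search}

\subsection{Overview of Our Construction}

Consider a statement $\exists a\,\forall b\ \phi(a,b)$. We want a function in which a single witness $a$ provides short certificates at \emph{every} input, while some input needs a long certificate if no witness exists.

We start from a search problem on $m\times m$ matrices $x$. A matrix has at most one solution, a row that we call its \emph{champion}. A randomized algorithm finds the champion with about $m$ queries, but proving that the zero matrix has no champion takes about $m^2$ bits. We then use the string $a$ in place of the algorithm's randomness. For each matrix with a champion, the strings $a$ on which the search may fail form a list $R(x)$ of size less than $m$, and this list can be computed from the champion alone.

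Our function accepts if there is a champion and, stored next to it, there is a counterexample $b$ to every $a\in R(x)$. A true witness has no counterexample, so it is never on the list of an accepted input. It therefore turns the randomized algorithm into a decision tree of depth about $m$. If there is no witness, counterexamples can always be supplied, and the zero input remains hard to certify.

This section builds the search problem. The rows of $x$ play matches against one another, and the champion is a dense row that wins all of its matches. A dense row needs few queries per match on average, so it is likely to win a randomly seeded knockout tournament in which long matches are cut short.

\subsection{Formal Description of Our Construction}

Fix a rational constant $0<\eps<1/4$ and put $\delta=\eps/4$. Let $c$ be given by Lemma~\ref{lem:guv}. For a given $\ell$, set
\[
d=\ell^c,\qquad m=2^r=\text{the least power of two with }m^\delta\ge d,\qquad z=\lfloor m^{1-3\delta}\rfloor.
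\]
Thus $\ell\le d\le m^\delta$ and $m=\poly(\ell)$. Throughout, $\ell$ is sufficiently large in terms of $\eps$. In particular $z\ge2$ and $2m^2\le2^\ell$.

Let $\F$ be the field with $m$ elements, and let $\F^*=\F\setminus\{0\}$. Apply Lemma~\ref{lem:guv} with $K=z$. The range of the resulting map $G$ has size at most
\[
d^2z^{1+\delta}\le m^{2\delta+(1-3\delta)(1+\delta)}=m^{1-3\delta^2}<m,
\]
so we may regard it as a subset of $\F^*$. For $w\in\cW$, define
\[
\Gamma(w)=G(\{w\}\times[q])\subseteq\F^*,\qquad\text{so that }|\Gamma(w)|\le d.
\]
Since $2r\le\ell$, we may encode the pairs $(j,t)\in\F\times[m]$ by distinct strings in $\cW$. We write $\Gamma(j,t)$ for the value of $\Gamma$ on this encoding.

The input to the search problem is a matrix $x\in\B^{\F\times\F}$ with rows $x_i$.

\begin{definition}[Champion]\label{def:champion}
For $i,j\in\F$, let $\tau_i(j)$ be the least $t\in[m]$ such that $x_i$ has a $1$ in some column of $\Gamma(j,t)$, and let $\tau_i(j)=\infty$ if there is no such $t$. Row $i$ \emph{beats} row $j$ if $\tau_i(j)<\tau_j(i)$. A row is \emph{dense} if it has fewer than $z$ zeros. A \emph{champion} is a dense row that beats every other row.
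\end{definition}

Two rows cannot beat each other, so there is at most one champion. Note that $\tau_i(j)$ depends on $x$ only through row $i$.

Fix $\F_2$-linear subspaces $\{0\}=V_0\subset V_1\subset\dots\subset V_r=\F$ with $\dim V_h=h$. We call the elements $\beta\in\F^*$ \emph{seeds}. For a seed $\beta$ and $h\in[r]$, each coset of $\beta V_h$ is the disjoint union of two cosets of $\beta V_{h-1}$, which we call its halves.

\begin{definition}[$\ko$]
The procedure $\ko(\beta)$ selects one row from each coset of $\beta V_h$, for $h=0,1,\dots,r$ in turn. For $h=0$ it selects the only row in the coset. For $h\ge1$, let $i$ and $j$ be the rows selected from the two halves. The procedure reads $x_i$ on $\Gamma(j,t)$ and $x_j$ on $\Gamma(i,t)$ for all $t\le\min\{m,r2^h\}$. If one of the two rows, say $i$, satisfies $\tau_i(j)\le r2^h$ and $\tau_i(j)<\tau_j(i)$, that row is selected. The bits read determine whether this is so. Otherwise the procedure selects the first of the two rows in a fixed ordering of $\F$. It returns the row selected for $h=r$.
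\end{definition}

\begin{definition}[$\chk$]
The procedure $\chk(i)$ reads row $i$ and rejects if the row is not dense. Otherwise, for every $j\ne i$, it reads $x_j$ on $\Gamma(i,t)$ for all $t\in[m]$ with $t\le\tau_i(j)$. It accepts if all of these bits are $0$.
\end{definition}

\begin{framed}
\noindent\textbf{Algorithm 1: $\srch(a)$, for $a\in\B^\ell$}
\begin{enumerate}
\item \textbf{Input:} Query access to a matrix $x$.
\item For every prefix $u$ of $a$ and every seed $\beta\in\Gamma(u)$:
\begin{enumerate}
\item Set $i\gets\ko(\beta)$.
\item If $\chk(i)$ accepts, output $i$ and stop.
\end{enumerate}
\item \textbf{Output:} $\fail$.
\end{enumerate}
\end{framed}

\begin{definition}[$P(x)$ and $R(x)$]\label{def:list}
Suppose $x$ has champion $i$. A seed $\beta$ is \emph{bad} if $\tau_i(j)>r2^h$ for some $h\in[r]$ and some $j\ne i$ in $i+\beta V_h$. A string $u\in\cW$ is \emph{unlucky} if every seed in $\Gamma(u)$ is bad. Let $P(x)$ be the set of strings in $\cW$ all of whose prefixes are unlucky, and let $R(x)=P(x)\cap\B^\ell$.
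\end{definition}

\subsection{Analysis}

\begin{theorem}\label{thm:search}
The construction has the following properties.
\begin{enumerate}
\item[(i)] If $x$ has champion $i$, then $|P(x)|<z$, and $P(x)$ can be computed from $i$ and $x_i$ in time $\poly(\ell)$.
\item[(ii)] The algorithm $\srch(a)$ makes at most $m^{1+4\delta}$ queries. If it outputs a row, that row is the champion and has been read in full. If $x$ has a champion and $a\notin R(x)$, it does not output $\fail$.
\item[(iii)] The zero matrix has no champion. If row $i$ is dense and all other rows are zero, then $i$ is the champion.
\end{enumerate}
\end{theorem}

The proof applies one counting lemma twice, first to columns and then to seeds.

\begin{lemma}\label{lem:trap}
If $Z\subseteq\F$ and $|Z|<z$, then at most $|Z|$ strings $w\in\cW$ satisfy $\Gamma(w)\subseteq Z$.
\end{lemma}
\begin{proof}
Otherwise, take a set $W$ of exactly $|Z|+1\le z$ such strings. By Lemma~\ref{lem:guv}, the union of their sets $\Gamma(w)$ has size at least $\frac34q|W|>|Z|$, so it cannot lie in $Z$.
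\end{proof}

\begin{lemma}\label{lem:sum}
If row $i$ is dense, then every $\tau_i(j)$ is finite and $\sum_{j\in\F}(\tau_i(j)-1)<z$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of columns in which $x_i$ is $0$. Every pair $(j,t)\in\F\times[m]$ with $t<\tau_i(j)$ has $\Gamma(j,t)\subseteq Z$. By Lemma~\ref{lem:trap}, there are fewer than $z\le m$ such pairs. An infinite value $\tau_i(j)$ would account for $m$ of them, so all values are finite. The sum is then exactly the number of such pairs.
\end{proof}

This gives part (iii). The zero matrix has no dense row. If row $i$ is dense and row $j$ is zero, then $\tau_i(j)<\infty=\tau_j(i)$.

\begin{lemma}\label{lem:bad}
If $x$ has champion $i$, then fewer than $z$ seeds are bad, and $\ko(\beta)=i$ for every seed $\beta$ that is not bad.
\end{lemma}
\begin{proof}
Fix $h\in[r]$. By Lemma~\ref{lem:sum}, fewer than $z/(r2^h)$ rows $j$ have $\tau_i(j)>r2^h$. A row $j\ne i$ lies in $i+\beta V_h$ exactly when $\beta=(j-i)/v$ for some nonzero $v\in V_h$, which holds for $2^h-1$ seeds. So fewer than $z/r$ seeds are bad because of $h$. Summing over $h$ proves the first claim.

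Now suppose $\beta$ is not bad. We show by induction on $h$ that $i$ is selected from $i+\beta V_h$. This is clear for $h=0$. For $h\ge1$, row $i$ is selected from one half, and some $j\ne i$ in $i+\beta V_h$ is selected from the other. We have $\tau_i(j)\le r2^h$ because $\beta$ is not bad, and $\tau_i(j)<\tau_j(i)$ because $i$ is the champion. Hence $i$ is selected again.
\end{proof}

\begin{lemma}
Part (i) of Theorem~\ref{thm:search} holds.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:bad}, we may apply Lemma~\ref{lem:trap} to the set of bad seeds. So fewer than $z$ strings are unlucky, and $|P(x)|<z$.

The set of bad seeds depends only on $i$ and $x_i$, and it can be computed from Definition~\ref{def:list} in time $\poly(m)$. We can therefore test whether a given string is unlucky. The set $P(x)$ is closed under taking prefixes. To list it, we test the empty string, and whenever a tested string of length less than $\ell$ is unlucky we test its two one-bit extensions. This takes at most $2z$ tests.
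\end{proof}

\begin{lemma}
Part (ii) of Theorem~\ref{thm:search} holds.
\end{lemma}
\begin{proof}
For a dense row $i$, the value $\tau_i(j)$ is finite, so $i$ beats $j$ exactly when $x_j$ vanishes on $\Gamma(i,t)$ for all $t\le\tau_i(j)$. Hence $\chk(i)$ accepts exactly when $i$ is the champion, and it reads all of row $i$.

Suppose there is a champion and $a\notin R(x)$. Then some prefix $u$ of $a$ is not unlucky, so $\Gamma(u)$ contains a seed that is not bad. By Lemma~\ref{lem:bad}, the algorithm finds the champion with this seed if it has not found it earlier.

It remains to count queries. At level $h$, the procedure $\ko$ handles $m/2^h$ cosets and reads at most $2dr2^h$ bits for each. In total it reads at most $2dr^2m$ bits. By Lemma~\ref{lem:sum}, the procedure $\chk$ reads at most $m+d(m+z)\le3dm$ bits. The algorithm tries at most $(\ell+1)d\le2d^2$ seeds, so the number of queries is at most
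\[
2d^2\cdot5dr^2m\le10r^2m^{1+3\delta}\le m^{1+4\delta}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:search}. Both of our reductions will use the following estimate.

\begin{lemma}\label{lem:params}
If $m^2\le n\le5m^{2+4\delta}$, then $2m^{1+4\delta}\le n^{1/2+\eps}$ and $mz\ge n^{1-\eps}$.
\end{lemma}
\begin{proof}
Recall that $\eps=4\delta$ and that $m$ is large. We have $n^{1/2+\eps}\ge m^{1+8\delta}\ge2m^{1+4\delta}$. We also have $n^{1-\eps}\le5m^{(2+4\delta)(1-4\delta)}\le5m^{2-4\delta}\le\frac12m^{2-3\delta}\le mz$.
\end{proof}

\section{Hardness of Certification and of Certificate Complexity}\label{sec:cert}

In this section we prove the hardness claims of Theorems~\ref{thm:cert} and~\ref{thm:C}.

\subsection{Our Reduction}

Let $\phi(s,a,b)$ be a formula with $s,a,b\in\B^\ell$. We say that $b$ \emph{refutes} $a$ under $s$ if $\phi(s,a,b)=0$.

\begin{definition}[$f_\phi$]
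An input to $f_\phi$ consists of a string $s\in\B^\ell$, a matrix $x\in\B^{\F\times\F}$, and, for each row $i$, a list $y_i$ of $2z$ strings in $\B^\ell$. We set $f_\phi(s,x,y)=1$ if and only if $x$ has a champion $i$ and every $a\in R(x)$ is refuted under $s$ by some entry of $y_i$.
\end{definition}

The number of variables is $n=\ell+m^2+2mz\ell$. Since $z\ell\le m^{1-2\delta}$, we have $m^2\le n\le2m^2$, so Lemma~\ref{lem:params} applies. The champion can be found in time $\poly(m)$ from Definition~\ref{def:champion}, and $R(x)$ can be listed by Theorem~\ref{thm:search}(i). Hence $f_\phi$ can be evaluated in time polynomial in $\ell$ and the size of $\phi$, and a circuit for it can be constructed in polynomial time.

\subsection{Analysis}

\begin{theorem}\label{thm:reduction}
If $\forall s\,\exists a\,\forall b\ \phi(s,a,b)$ is true, then $D(f_\phi)\le n^{1/2+\eps}$. If $s$ is such that $\exists a\,\forall b\ \phi(s,a,b)$ is false, then $C(f_\phi,(s,0,0))\ge n^{1-\eps}$.
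\end{theorem}

By Lemma~\ref{lem:params}, it suffices to prove the next two lemmas.

\begin{lemma}
If $\forall s\,\exists a\,\forall b\ \phi(s,a,b)$ is true, then $D(f_\phi)\le2m^{1+4\delta}$.
\end{lemma}
\begin{proof}
The decision tree reads $s$, chooses a string $a$ that has no refutation under $s$, and runs $\srch(a)$.

If the result is $\fail$, the tree outputs $0$. By Theorem~\ref{thm:search}(ii), in this case either there is no champion, or there is one and $a\in R(x)$. No entry of any list refutes $a$, so $f_\phi(s,x,y)=0$ either way.

If the result is a row $i$, then $i$ is the champion and the tree has read $x_i$, so it knows $R(x)$. It reads $y_i$ and then knows the value of $f_\phi$. The depth is at most $\ell+m^{1+4\delta}+2z\ell\le2m^{1+4\delta}$.
\end{proof}

\begin{lemma}
If every $a\in\B^\ell$ has a refutation under $s$, then $C(f_\phi,(s,0,0))\ge mz$.
\end{lemma}
\begin{proof}
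The zero matrix has no champion, so $f_\phi(s,0,0)=0$. Let $S$ be a set of fewer than $mz$ variables. We construct an accepted input that agrees with $(s,0,0)$ on $S$.

By averaging, there is a row $i$ such that $S$ contains fewer than $z$ of the variables of $x_i$ and $y_i$ together. Set the entries of $x_i$ outside $S$ to $1$, and leave the rest of the matrix zero. Row $i$ is now dense, so it is the champion by Theorem~\ref{thm:search}(iii). More than $z$ of the $2z$ entries of $y_i$ contain no variable of $S$, and $|R(x)|<z$. We can therefore write a refutation of each $a\in R(x)$ into its own entry among these, leaving all other bits of $y$ zero. The resulting input is accepted, so $S$ is not a certificate.
\end{proof}

Theorem~\ref{thm:reduction} follows, and we can now derive the hardness claims.

\begin{proof}[Proof of hardness in Theorem~\ref{thm:C}]
The first claim is immediate from Lemma~\ref{lem:qbf} and Theorem~\ref{thm:reduction}. (For irrational $\eps$, use a smaller rational value.) Since $C(f)\le D(f)$, for every $0<\eta<1/4$ it is $\Pi_3^p$-hard to distinguish $C(f)\le n^{1/2+\eta}$ from $C(f)\ge n^{1-\eta}$.

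Given $\gamma<2$, choose a rational $\eta>0$ with $\gamma(1/2+\eta)<1-\eta$ and put $k=\lfloor n^{1/2+\eta}\rfloor$. Then $k^\gamma<n^{1-\eta}$, so $\GapC_\gamma$ is $\Pi_3^p$-hard. Choosing $\eta<\eps/2$ instead shows that an approximation within $n^{1/2-\eps}$ separates the two cases.

Finally, $\GapC_\gamma$ is $\coNP$-hard for every $\gamma$. Given a formula $\psi$, take $k=1$ and $f=\psi\wedge w_1\wedge w_2$, where $w_1,w_2$ are new variables. Then $C(f)=0$ if $\psi$ is unsatisfiable, and $C(f)\ge2$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cert}(b)]
We may assume that $\eps\le1$ is rational. Given a statement $\exists a\,\forall b\ \phi(a,b)$, regard $\phi$ as a formula that ignores $s$, and construct $f_\phi$ with $\eta=\eps/6$ in the role of $\eps$. Run the certification algorithm at the input $0^n$. Accept if its output has size less than $n^{1-\eta}$ and is a certificate, which one $\NP$ query verifies.

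If the statement is false, no such certificate exists, by Theorem~\ref{thm:reduction}. If it is true, then $C(f_\phi)\le D(f_\phi)\le n^{1/2+\eta}$. Both $(1/2+\eta)(2-\eps)$ and $(1/2+\eta)+(1/2-\eps)$ are strictly less than $1-\eta$. So for large $n$ we accept with probability at least $2/3$, under either guarantee on the algorithm. This remains true if the guarantee is stated in terms of $D(f)$.

Thus $\NP^{\NP}\subseteq\BPP^{\NP}$. Zachos \cite{Zac88} proved that $\NP\subseteq\BPP$ implies $\PH\subseteq\BPP$, and the proof relativizes. Applied relative to SAT, it gives $\PH\subseteq\BPP^{\NP}$. The reverse inclusion holds unconditionally.
\end{proof}

\section{Extension to Decision Tree Depth}\label{sec:depth}

We now prove the hardness claims of Theorem~\ref{thm:D}. View the statement
\[
\Phi=\exists a_1\forall b_1\cdots\exists a_\ell\forall b_\ell\ \phi(a,b)
\]
as a game, in which the first player chooses the bits $a_j$ and wins if $\phi(a,b)=1$. The decision tree will act as the first player. It must see its opponent's replies before it has found the champion, so we store the replies in a single table shared by all rows. The table is far too small to hold a whole strategy. We will show that an adversary can nevertheless answer $m^2$ queries as though it did.

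\subsection{Our Reduction}

Apply Lemma~\ref{lem:guv} with $K=2m^2$ to obtain a map $G'\colon\cW\times[q']\to[M]$, where $2\le q'\le d$ and $M\le d^2(2m^2)^{1+\delta}\le4m^{2+4\delta}$. Let $e_1,\dots,e_M$ be the standard basis of $\F_2^M$. For $u\in\cW$ and $W\subseteq\cW$, put
\[
v_u=\sum_{p\in[q']}e_{G'(u,p)},\qquad v_W=\sum_{u\in W}v_u.
\]

\begin{definition}[Replies]
A \emph{table} is a vector $y\in\F_2^M$. Its \emph{reply} to $u\in\cW$ is $\langle v_u,y\rangle$, which depends on at most $d$ bits of $y$. For $a\in\B^\ell$, let $b_y(a)\in\B^\ell$ be the string whose $j$th bit is the reply to $a_{\le j}$.
\end{definition}

\begin{definition}[$g_\phi$]
An input to $g_\phi$ consists of a matrix $x$ and a table $y$. We set $g_\phi(x,y)=1$ if and only if $x$ has a champion and $\phi(a,b_y(a))=0$ for every $a\in R(x)$.
\end{definition}

The number of variables is $n=m^2+M$, so Lemma~\ref{lem:params} applies. As before, a circuit for $g_\phi$ can be constructed in polynomial time.

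\subsection{Analysis}

\begin{theorem}\label{thm:depthreduction}
If $\Phi$ is true, then $D(g_\phi)\le n^{1/2+\eps}$. If $\Phi$ is false, then $D(g_\phi)\ge n^{1-\eps}$.
\end{theorem}

We begin with the upper bound.

\begin{lemma}\label{lem:Dyes}
If $\Phi$ is true, then $D(g_\phi)\le2m^{1+4\delta}$.
\end{lemma}
\begin{proof}
The tree follows a winning strategy of the first player. After choosing $a_j$, it reads the reply of the table to $a_{\le j}$ and treats this as the opponent's move $b_j$. After at most $\ell d$ queries it has a string $a$ with $\phi(a,b_y(a))=1$. It then runs $\srch(a)$.

If the result is $\fail$, then either there is no champion or $a\in R(x)$. In both cases $g_\phi(x,y)=0$, and the tree outputs $0$. Otherwise the tree knows $P(x)$, which contains every prefix of every string in $R(x)$. It reads the replies to all strings in $P(x)$, and these determine $g_\phi(x,y)$. The depth is at most $\ell d+m^{1+4\delta}+zd\le2m^{1+4\delta}$.
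\end{proof}

The next lemma is a form of the standard argument that an expanding system of parity constraints is locally consistent; see \cite{Gri01,Sch08}.

\begin{lemma}\label{lem:table}
For every function $\sigma\colon\cW\to\F_2$, an adversary can answer up to $m^2$ adaptive queries to a table so that the following holds afterwards. For every $J\subseteq\cW$ with $|J|\le m^2$, some table $y$ agrees with all the answers and satisfies $\langle v_u,y\rangle=\sigma(u)$ for all $u\in J$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:weight}
|\supp(v_W)|\ge|W|\qquad\text{whenever }|W|\le2m^2.
\end{equation}
Suppose that $N_1$ elements of $[M]$ have exactly one preimage in $W\times[q']$ under $G'$, and that $N_2$ have at least two. Then $N_1+2N_2\le q'|W|$ and $N_1+N_2\ge\frac34q'|W|$. Hence $N_1\ge\frac12q'|W|\ge|W|$, and these $N_1$ elements lie in $\supp(v_W)$.

For $Q\subseteq[M]$ with $|Q|\le m^2$, define
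\[
\cL(Q)=\{W\subseteq\cW:\ |W|\le m^2,\ \supp(v_W)\subseteq Q\}.
\]
This family is closed under symmetric difference. Indeed, if $W,W'\in\cL(Q)$, then $v_{W\triangle W'}=v_W+v_{W'}$ is supported in $Q$. Since $|W\triangle W'|\le2m^2$, inequality \eqref{eq:weight} gives $|W\triangle W'|\le|Q|\le m^2$.

Let $Q$ be the set of positions queried so far. The adversary maintains
\begin{equation}\label{eq:inv}
\langle v_W,y\rangle=\sum_{u\in W}\sigma(u)\qquad\text{for all }W\in\cL(Q).
\end{equation}
The left side involves only bits that have been answered. Initially \eqref{eq:inv} holds, because $\cL(\emptyset)=\{\emptyset\}$ by \eqref{eq:weight}.

Suppose a new position $p$ is queried. If $\cL(Q\cup\{p\})=\cL(Q)$, the adversary answers $0$. Otherwise it picks $W_0\in\cL(Q\cup\{p\})\setminus\cL(Q)$. Then $p\in\supp(v_{W_0})$, so it can choose $y_p$ to satisfy the equation for $W_0$. Consider any other $W\in\cL(Q\cup\{p\})\setminus\cL(Q)$. The set $W\triangle W_0$ lies in $\cL(Q\cup\{p\})$, and $p\notin\supp(v_{W\triangle W_0})$, so $W\triangle W_0\in\cL(Q)$. The equation for $W$ is the sum of the equations for $W_0$ and $W\triangle W_0$, so it holds too.

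Finally, regard the equations $\langle v_u,y\rangle=\sigma(u)$ for $u\in J$ as a linear system in the unqueried bits. It is solvable provided that every sum of its equations in which all unqueried bits cancel is satisfied. Such a sum corresponds to a set $W\subseteq J$ with $\supp(v_W)\subseteq Q$. This set lies in $\cL(Q)$, so its equation holds by \eqref{eq:inv}.
\end{proof}

\begin{lemma}\label{lem:Dno}
If $\Phi$ is false, then $D(g_\phi)\ge mz$.
\end{lemma}
\begin{proof}
The second player has a winning strategy. That is, there is a function $\sigma\colon\cW\to\B$ such that
\[
\phi\bigl(a,(\sigma(a_{\le1}),\dots,\sigma(a_{\le\ell}))\bigr)=0\qquad\text{for all }a\in\B^\ell.
\]
Consider a decision tree of depth less than $mz\le m^2$. Answer its queries to the matrix with $0$, and answer its queries to the table using Lemma~\ref{lem:table} for $\sigma$. The leaf that is reached is consistent with an input whose matrix is zero, and this input is rejected.

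On the other hand, some row $i$ has received fewer than $z$ queries. Let $x$ be the matrix that is $1$ on the unqueried entries of row $i$ and $0$ elsewhere. It has champion $i$, and $|P(x)|<z$. Apply Lemma~\ref{lem:table} with $J=P(x)$ to complete the table. For every $a\in R(x)$, all prefixes of $a$ lie in $J$, so the replies follow $\sigma$ and $\phi(a,b_y(a))=0$. Thus the same leaf is consistent with an accepted input, and the tree does not compute $g_\phi$.
\end{proof}

Lemmas~\ref{lem:params}, \ref{lem:Dyes} and~\ref{lem:Dno} give Theorem~\ref{thm:depthreduction}. With Lemma~\ref{lem:qbf}, this proves the first claim of Theorem~\ref{thm:D}. The hardness of $\GapD_\gamma$ for $\gamma<2$, and of approximation within $n^{1/2-\eps}$, follows from the same choices of $\eta$ and $k$ as in Section~\ref{sec:cert}.

\section{Matching Upper Bounds}\label{sec:upper}

It remains to prove the upper bounds that make our exponents optimal. Both certification algorithms use the following subroutine, which comes from Nisan's proof that $C(f)\le\bs(f)^2$ \cite{Nis91}.

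\begin{definition}[$\block$]
The procedure $\block(S)$ uses the $\NP$ oracle to test whether some sensitive block at $\xstar$ is disjoint from $S$. If there is none, it reports that $S$ is a certificate. Otherwise it finds such a block $B$ by prefix search. As long as some $i\in B$ is such that $B\setminus\{i\}$ is still sensitive at $\xstar$, it removes $i$ from $B$. It then returns $B$.
\end{definition}

\begin{lemma}\label{lem:block}
Every set $B$ returned by $\block(S)$ has size at most $C(f)$.
\end{lemma}
\begin{proof}
When the procedure stops, flipping any single coordinate $i\in B$ of the input $(\xstar)^B$ changes the value of $f$. So every certificate at $(\xstar)^B$ contains $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cert}(a)]
Start with $S=\emptyset$, and add the elements of $\block(S)$ to $S$ until $S$ is a certificate. The blocks found are disjoint, and every certificate at $\xstar$ meets each of them. So there are at most $C(f)$ blocks, and $|S|\le C(f)^2$ by Lemma~\ref{lem:block}. Since also $|S|\le n$, we get $|S|\le\sqrt{n\cdot C(f)^2}=\sqrt n\cdot C(f)$.
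\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:C} and~\ref{thm:D}]
The condition $C(f)\le k$ says that for every $x$ there is a set $S$ of size at most $k$ such that $f(x')=f(x)$ for every $x'$ agreeing with $x$ on $S$. This is a $\Pi_3^p$ condition. The condition $D(f)\le k$ says that the querying player wins a game of at most $n$ rounds whose final positions can be evaluated in polynomial space, so it is in $\PSPACE$. The condition $\bs(f)\le k$ is in $\coNP$, since an input with $k+1$ disjoint sensitive blocks disproves it.

By Lemma~\ref{lem:standard}, the condition $\bs(f)\le k$ holds when $C(f)\le k$ and fails when $C(f)>k^2$. Hence $\GapC_\gamma\in\coNP$ for $\gamma\ge2$. Likewise, the condition $C(f)\le k$ holds when $D(f)\le k$ and fails when $D(f)>k^2$. Hence $\GapD_\gamma\in\Pi_3^p$ for $\gamma\ge2$.

Finally, $\bs(f)$ can be computed with an $\NP$ oracle and $C(f)$ with a $\Pi_3^p$ oracle. Since $C(f)$ and $D(f)$ are at most $n$, Lemma~\ref{lem:standard} gives
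\[
\bs(f)\le C(f)\le\sqrt n\cdot\bs(f)\qquad\text{and}\qquad C(f)\le D(f)\le\sqrt n\cdot C(f).\qedhere
\]
\end{proof}

The last proof samples from the set of surviving candidates, as in the exact learning algorithm of Bshouty, Cleve, Gavald\`a, Kannan, and Tamon \cite{BCGKT96}.

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Let $N=(n+1)^k$, which bounds the number of subsets of $[n]$ of size at most $k$, and let $p=(2N)^{-1/t}$. The algorithm keeps a list of sensitive blocks at $\xstar$, initially empty. Let $\cH$ be the family of sets of size at most $k$ that meet every block on the list. It is never empty, since it contains a smallest certificate at $\xstar$.

In each round, the algorithm uses Lemma~\ref{lem:bgp} to draw $t$ independent uniform members of $\cH$. It lets $S$ be their union, so that $|S|\le tk$, and calls $\block(S)$. If $S$ is a certificate, it outputs $S$. Otherwise it appends the returned block to the list.

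Call a set of size at most $k$ \emph{weak} if it is disjoint from at most a $p$ fraction of the members of $\cH$. A given weak set is disjoint from $S$ with probability at most $p^t=1/(2N)$. So with probability at least $1/2$, the set $S$ meets every weak set, and in this case we call the round \emph{good}. In a good round, either the algorithm stops, or the returned block is not weak. In the second case the block, which has size at most $k$ by Lemma~\ref{lem:block}, removes more than a $p$ fraction of $\cH$.

Since $1\le|\cH|\le N$, there are at most $1+(\ln N)/p$ good rounds. The expected number of rounds is therefore at most $2(1+(\ln N)/p)$. We stop after three times this many rounds, which by Markov's inequality is enough with probability at least $2/3$. As $1/p\le2(n+1)^{k/t}$, the number of rounds and the length of the list are at most $n^{O(k/t)}$, and the bound on the running time follows.
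\end{proof}

\end{document}
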